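# A short proof that Sobolev critical points of the Weyl energy are conformally smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalos, Cogo and Royo Abrego proved that a $W^{2,q}$ critical point of the Weyl energy on a compact four-manifold, $q>2$, is smooth up to a conformal factor and a global diffeomorphism. We give a short proof. The gauge is fixed once, and one application of the implicit function theorem then gives all derivatives of the metric. The only elliptic theory we quote is the $L^s$ theory of the Euclidean Laplacian on a ball and Weyl's lemma.

## 1. Introduction

Throughout, $q>2$ and manifolds have no boundary. A $W^{2,q}$ metric $g$ on a four-manifold is *critical* if the first variation of the Weyl energy
$$\mathbf W(g)=\int |W_g|_g^2\,d\mathrm{vol}_g$$
vanishes in every smooth compactly supported direction. A *$W^{3,q}$ diffeomorphism* is a $C^1$ diffeomorphism which lies in $W^{3,q}_{\rm loc}$ together with its inverse. We prove the main theorem of [1] (Theorem 1.1 there) in full.

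**Theorem.** *Let $M$ be a smooth compact four-manifold and let $g\in W^{2,q}(M)$, $q>2$, be a critical metric. Then there are a positive function $u\in W^{2,q}(M)$ and a $W^{3,q}$ diffeomorphism $\Phi:M\to M$ such that $\Phi^*(u^2g)$ is $C^\infty$.*

### Previous work

Smooth critical metrics are the Bach-flat ones. Tian and Viaclovsky [8] proved $\varepsilon$-regularity estimates for them in a constant scalar curvature gauge. For Bach-flat metrics of class $C^r$ with $r>3$, Liimatainen and Salo [7] proved local smoothness up to gauge, and Lassas and Liimatainen [6] proved local analyticity. These results do not reach $W^{2,q}$ metrics, which need not be Lipschitz.

To our knowledge, the only earlier proof of the Theorem is that of Avalos, Cogo and Royo Abrego [1]. It uses:

- an equation for $\Delta\mathrm{Ric}$ in $W^{-2,q}$, and the regularity theory of very weak solutions for Laplacians with Sobolev coefficients;
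- three iterations on Lebesgue exponents, for the Ricci tensor, the metric and the transition maps;
- a Sobolev version of Whitney's theorem on the existence of smooth structures;
- a new global conformal factor and a new diffeomorphism for each derivative gained;
- the solution of the Yamabe problem, followed by a final bootstrap.

That paper also proves finite-regularity theorems, which we do not discuss.

### What is new

The contribution of this note is a proof that needs none of these five ingredients. It does not use the formula for the Bach tensor or any result of [1]. It has three steps.

1. Two small perturbations of the Euclidean Dirichlet problem give, locally, a scalar-flat conformal metric $\gamma$ in harmonic coordinates.
2. Adding squares of the gauge conditions to the energy gives a functional for which $\gamma$ is still critical, and whose quadratic part is exactly $\int|\Delta h|^2$. By the implicit function theorem, localized translates of $\gamma$ depend smoothly on the translation vector. This says that $\gamma$ is smooth.
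3. The transition maps between these charts are quotients of harmonic functions of a smooth metric. So the charts already form a smooth atlas.

Several ideas are borrowed. The charts are the conformal harmonic coordinates of Lassas, Liimatainen and Salo, and the quotient argument is used for conformal maps in [6]. Adding squares of gauge conditions to an energy is a standard gauge-fixing device. The translation argument is the "parameter trick" of Angenent [2], in the localized form of Escher, Prüss and Simonett [3]. As in [1], $\Phi$ comes from comparing two smooth structures on $M$.

### Results quoted

Let $B\subset\mathbb R^4$ be the unit ball, $\delta$ the Euclidean metric and $\Delta$ its Laplacian. Besides elementary Sobolev space theory and the implicit function theorem in Banach spaces, we use three textbook facts.

- **(A)** For $1<s<\infty$ and $m=0,1$, the map $\Delta:W^{m+2,s}(B)\cap W^{1,s}_0(B)\to W^{m,s}(B)$ is an isomorphism [4, Theorems 9.15 and 9.19].
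- **(B)** A $W^{1,2}_{\rm loc}$ harmonic function of a smooth metric is smooth [4, Corollary 8.11].
- **(C)** Smooth manifolds that are $C^1$ diffeomorphic are $C^\infty$ diffeomorphic [5, Chapter 2, Theorem 2.7].

## 2. Preliminaries

Function spaces are on $B$ unless stated otherwise. Let $\mathcal M$ be the open set of symmetric matrices in $W^{2,q}$ that are positive definite on $\bar B$. We write $R_g$ for the scalar curvature, and
$$\Gamma^k=g^{ij}\Gamma^k_{ij},\qquad \Delta_g=g^{ij}\partial_i\partial_j-\Gamma^k\partial_k,\qquad L_g=-6\Delta_g+R_g .$$
The coordinates are harmonic exactly when all $\Gamma^k$ vanish.

**Products.** Since $q>2$, we have $W^{2,q}\subset C^0(\bar B)$ and $W^{1,q}\subset L^{2q}$. Hence multiplication is bounded as a map
$$W^{2,q}\times W^{j,q}\to W^{j,q}\quad(j=0,1,2),\qquad W^{1,q}\times W^{1,q}\to L^q. \tag{1}$$
By the chain rule and the binomial series, $g\mapsto(\det g)^{\pm1/2}$ is a smooth map $\mathcal M\to W^{2,q}$.

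Call an expression *admissible* if each of its components is a finite sum of terms
$$c\,\partial^2g,\qquad c\,\partial g\,\partial g,\qquad c\,\partial g,$$
where $c$ is a polynomial in the entries of $g$ and $(\det g)^{\pm1/2}$, with coefficients in $C^\infty(\bar B)$. By (1), an admissible expression is a smooth map $\mathcal M\to L^q$. The curvature tensors and $\partial_i\Gamma^j$ are admissible. In particular $\mathbf W$ is smooth on $\mathcal M$, so criticality extends by density to compactly supported $W^{2,q}$ directions.

**Changes of gauge.** Let $\phi\in W^{3,q}_{\rm loc}$ be a $C^1$ diffeomorphism between open subsets of $\mathbb R^4$. Composition with a $C^1$ diffeomorphism is continuous on $W^{1,q}_{\rm loc}$. So (1) and the formula
$$D(f\circ\phi^{-1})=\big(Df\,(D\phi)^{-1}\big)\circ\phi^{-1}$$
show that $f\mapsto f\circ\phi^{-1}$ is continuous on $W^{2,q}_{\rm loc}$. Taking $f=(D\phi)^{-1}$ gives $\phi^{-1}\in W^{3,q}_{\rm loc}$. Thus $\phi$ is a $W^{3,q}$ diffeomorphism, and $\phi_*$ and $\phi^*$ act continuously on $W^{2,q}_{\rm loc}$ tensors.

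For $g,u,f\in W^{2,q}_{\rm loc}$ with $u>0$, the curvature and $\Delta_gf$ transform under $\phi$ in the usual way, and
$$|W_{u^2g}|^2_{u^2g}\,d\mathrm{vol}_{u^2g}=|W_g|^2_g\,d\mathrm{vol}_g,\qquad L_g(uf)=u^3L_{u^2g}f. \tag{2}$$
These laws follow from the smooth case by continuity: first mollify $\phi$ locally with the other data smooth, then mollify the other data. Consequently, if $g$ is critical, so is $\phi_*(u^2g)$.

**Rescaling.** After an affine change of coordinates, a given point is $0$ and $g(0)=\delta$. The matrix $g_r(x)=g(rx)$ represents $r^{-2}g$ in dilated coordinates. As $r\to0$, it tends to $\delta$ uniformly on $B$, and
$$\|\partial g_r\|_{L^{2q}(B)}=r^{1-2/q}\|\partial g\|_{L^{2q}(rB)}\to0,\qquad \|\partial^2g_r\|_{L^q(B)}=r^{2-4/q}\|\partial^2g\|_{L^q(rB)}\to0 .$$
So an affine change of coordinates and a constant factor bring any $W^{2,q}_{\rm loc}$ metric as close to $\delta$ in $\mathcal M$ as we wish.

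## 3. Fixing the gauge

**Lemma 1.** *Let $g$ be a $W^{2,q}$ metric on $M$, let $z\in M$, and let $\mathcal N$ be a neighbourhood of $\delta$ in $\mathcal M$. There are a neighbourhood $U$ of $z$, a positive $u\in W^{2,q}_{\rm loc}(U)$ and a $W^{3,q}$ diffeomorphism $y:U\to B$ with $y(z)=0$, such that $\gamma=y_*(u^2g)$ lies in $\mathcal N$ and*
$$R_\gamma=0,\qquad \Gamma^k(\gamma)=0\quad(k=1,\dots,4). \tag{3}$$

*Proof.* By rescaling, assume that $z=0$ and that $g\in\mathcal M$ is close to $\delta$. By (1), the operators
$$L_g:W^{2,q}\cap W_0^{1,q}\to L^q,\qquad \Delta_g:W^{3,q}\cap W^{1,q}_0\to W^{1,q}$$
depend continuously on $g$ in operator norm. By (A), they are invertible for $g$ near $\delta$. Put
$$u=1-L_g^{-1}R_g,\qquad \hat g=u^2g,\qquad y^k=x^k+\Delta_{\hat g}^{-1}\Gamma^k(\hat g).$$
As $g\to\delta$, we have $u\to1$ and $\hat g\to\delta$ in $W^{2,q}$, and then $y\to x$ in $W^{3,q}\subset C^1(\bar B)$. So for $g$ close enough to $\delta$ these definitions make sense, $u>0$, and $y$ is a $W^{3,q}$ diffeomorphism near $0$.

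By construction $L_gu=0$, so $R_{\hat g}=0$ by (2). Also $\Delta_{\hat g}y^k=0$. Thus $y_*\hat g$ satisfies (3). Affine coordinate changes and constant factors preserve (3), so one more rescaling finishes the proof. ∎

Define the gauge-fixed energy on $\mathcal M$ by
$$E(g)=2\mathbf W(g)+\int_B\Big(\tfrac13R_g^2+(R_g-2\partial_i\Gamma^i)^2+\sum_{i,j}(\partial_i\Gamma^j-\partial_j\Gamma^i)^2\Big)dx .$$
The added terms are squares of quantities that vanish under (3). Hence a critical metric $\gamma\in\mathcal M$ satisfying (3) also satisfies
$$DE(\gamma)\eta=0\qquad\text{for all symmetric }\eta\in C_c^\infty(B). \tag{4}$$
The coefficients in $E$ are chosen to give the following identity.

**Lemma 2.** *For symmetric $h\in W^{2,q}$ and $\eta\in C_c^\infty(B)$,*
$$D^2E(\delta)(h,\eta)=2\int_B\Delta h\cdot\Delta\eta\,dx .$$

*Proof.* Let a prime denote linearization at $\delta$ in the direction $h$. Then
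$$\tfrac12D^2E(\delta)(h,h)=\int_B\Big(2|W'|^2+\tfrac13R'^2+(R'-2\partial_i\Gamma'^i)^2+\sum_{i,j}(\partial_i\Gamma'^j-\partial_j\Gamma'^i)^2\Big)dx,$$
where
$$\mathrm{Rm}'_{ijkl}=\tfrac12\big(\partial_i\partial_lh_{jk}+\partial_j\partial_kh_{il}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\big),\qquad \Gamma'^j=\partial_ih_{ij}-\tfrac12\partial_j\operatorname{tr}h .$$
The integrand is a quadratic form in $\partial^2h$ with constant coefficients. By cutting off $h$ away from $\operatorname{supp}\eta$, mollifying and polarizing, it suffices to show that the integral equals $\int|\Delta h|^2$ for $h\in C_c^\infty(B)$.

By Plancherel's theorem, we need only compare symbols. By homogeneity and $O(4)$-invariance, we may do so at the frequency $e_1$. So we replace $\partial_1\partial_1$ by $-1$, all other second derivatives by $0$, and $h$ by a constant symmetric matrix. We may take $h$ real, since the symbols are real.

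Let $\mu,\nu\in\{2,3,4\}$, $H=(h_{\mu\nu})$ and $\tau=\operatorname{tr}H$. Up to symmetries, the only nonzero components are
$$\mathrm{Rm}'_{1\mu1\nu}=\mathrm{Ric}'_{\mu\nu}=\tfrac12h_{\mu\nu},\qquad \mathrm{Ric}'_{11}=\tfrac12\tau,\qquad R'=\tau,$$
$$\partial_1\Gamma'^1=\tfrac12(\tau-h_{11}),\qquad \partial_1\Gamma'^\mu=-h_{1\mu}.$$
The identity $|W'|^2=|\mathrm{Rm}'|^2-2|\mathrm{Ric}'|^2+\frac13R'^2$ gives $2|W'|^2=|H|^2-\frac13\tau^2$. The integrand therefore becomes
$$\big(|H|^2-\tfrac13\tau^2\big)+\tfrac13\tau^2+h_{11}^2+2\sum_\mu h_{1\mu}^2=|h|^2,$$
which is the symbol of $|\Delta h|^2$. ∎

## 4. Local regularity

**Proposition 3.** *There is a neighbourhood $\mathcal N$ of $\delta$ in $\mathcal M$ such that every $\gamma\in\mathcal N$ satisfying (4) is $C^\infty$ near $0$.*

*Proof.* **Translations.** Fix $\chi\in C_c^\infty(B)$ with $\chi(0)=1$. For small $a\in\mathbb R^4$, the map
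$$\theta_a(x)=x+\chi(x)a$$
is a diffeomorphism of $B$ with $\theta_a(0)=a$. Put $E_a(g)=E(g\circ\theta_a^{-1})$, where the entries of $g$ are composed as scalar functions.

We can write $E(g)=\int_BP(g)\cdot Q(g)\,dx$ with vector-valued admissible expressions $P$ and $Q$. Changing variables gives
$$E_a(g)=\int_BP_a(g)\cdot Q_a(g)\,dx .$$
Here each $\partial_i$ in $P$ and $Q$ has been replaced by $\sum_j\big((D\theta_a)^{-1}\big)_{ji}\partial_j$, and $\det D\theta_a$ has been absorbed into $Q_a$. So $P_a$ and $Q_a$ are admissible. The parameter $a$ now appears only in their coefficients, which are smooth in $(a,x)$.

**The first variation.** Let $p=q/(q-1)\in(1,2)$. We have
$$DE_a(g)\eta=\int_B\big(P_a(g)\cdot DQ_a(g)\eta+Q_a(g)\cdot DP_a(g)\eta\big)\,dx .$$
By (1), both $DP_a(g)\eta$ and $DQ_a(g)\eta$ have the form $b_2\partial^2\eta+b_1\partial\eta+b_0\eta$, with $b_j\in W^{j,q}$ depending smoothly on $(a,g)$. Hölder's inequality and the embeddings $W^{1,p}\subset L^{4p/(4-p)}$ and $W^{2,p}\subset L^{2p/(2-p)}$ give
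$$\|b_2\partial^2\eta+b_1\partial\eta+b_0\eta\|_{L^p}\le C\big(\|b_2\|_{L^\infty}+\|b_1\|_{L^4}+\|b_0\|_{L^2}\big)\|\eta\|_{W^{2,p}} .$$
Since $q>2$, the norm of each $b_j$ here is controlled by $\|b_j\|_{W^{j,q}}$. Also $P_a(g)$ and $Q_a(g)$ depend smoothly on $(a,g)$ in $L^q=(L^p)^*$. Hence $(a,g)\mapsto DE_a(g)$ is a smooth map into $(W^{2,p})^*$.

**The implicit function theorem.** Let $X_s$ be the space of symmetric matrices in $W^{2,s}\cap W^{1,s}_0$. Fix $\zeta\in C_c^\infty(B)$ equal to $1$ near $\operatorname{supp}\chi$. For $(a,g,w)$ near $(0,\delta,0)$ in $\mathbb R^4\times\mathcal M\times X_q$, define $F(a,g,w)\in X_p^*$ by
$$F(a,g,w)\eta=DE_a(g+w)(\zeta\eta)+2\int_B\Delta w\cdot\Delta\big((1-\zeta)\eta\big)\,dx .$$
The cutoff and the second term serve only to make (A) applicable at the boundary.

The map $F$ is smooth, and $F(0,\delta,0)=0$ because $\delta$ minimizes $E$. Lemma 2 extends by density to the test tensor $\zeta\eta\in W_0^{2,p}$, so
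$$\big(D_wF(0,\delta,0)h\big)\eta=2\int_B\Delta h\cdot\Delta\eta\,dx .$$
This is an isomorphism $X_q\to X_p^*$, because $\Delta:X_q\to L^q$ and $\Delta:X_p\to L^p$ are isomorphisms by (A).

The implicit function theorem now gives $\varepsilon>0$, a neighbourhood $A\times\mathcal N$ of $(0,\delta)$, and a $C^\infty$ map $S:A\times\mathcal N\to X_q$ with the following property: $w=S(a,g)$ is the only solution of $F(a,g,w)=0$ with $\|w\|_{W^{2,q}}<\varepsilon$.

**Conclusion.** Let $\gamma\in\mathcal N$ satisfy (4), and put $w_a=\gamma\circ\theta_a-\gamma$. Then $w_a\to0$ in $W^{2,q}$ as $a\to0$. This is clear for smooth $\gamma$, and follows in general because the operators of composition with $\theta_a$ are uniformly bounded on $W^{2,q}$.

Since $w_a$ is supported in $\operatorname{supp}\chi$, it lies in $X_q$, and the second term of $F(a,\gamma,w_a)$ vanishes. The first term vanishes too, because
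$$DE_a(\gamma\circ\theta_a)\eta=DE(\gamma)(\eta\circ\theta_a^{-1})=0$$
for all $\eta\in C_c^\infty(B)$, and hence for all $\eta\in W^{2,p}_0$.

By uniqueness, $w_a=S(a,\gamma)$ for small $a$. Evaluation at $x=0$ is a bounded linear map on $W^{2,q}$. Therefore
$$\gamma(a)=\gamma(0)+S(a,\gamma)(0)$$
is a $C^\infty$ function of $a$ near $0$. ∎

## 5. Proof of the Theorem

Apply Lemma 1 at each point of $M$, with $\mathcal N$ from Proposition 3. The resulting metric $\gamma$ is critical and satisfies (3). So it satisfies (4) and is smooth near $0$.

After shrinking the neighbourhoods, we obtain a finite open cover $\{U_\alpha\}$ of $M$, with $W^{3,q}$ charts $y_\alpha$ and positive functions $u_\alpha\in W^{2,q}_{\rm loc}(U_\alpha)$. Each metric $g_\alpha=u_\alpha^2g$ is scalar-flat, is smooth in the chart $y_\alpha$, and satisfies $\Delta_{g_\alpha}y_\alpha^k=0$.

**The atlas is smooth.** On $U_\alpha\cap U_\beta$ put $v=u_\beta/u_\alpha$, so that $g_\beta=v^2g_\alpha$. Both metrics are scalar-flat, so (2) reads
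$$\Delta_{g_\alpha}(vf)=v^3\Delta_{g_\beta}f .$$
Taking $f=1$ and $f=y_\beta^k$ shows that the $W^{2,q}_{\rm loc}$ functions $v$ and $vy_\beta^k$ are $g_\alpha$-harmonic. By (B), they are smooth in the chart $y_\alpha$, and so is their quotient $y^k_\beta$. Hence the charts $y_\alpha$ form a $C^\infty$ atlas. Let $M'$ denote $M$ with this smooth structure. We have also shown that every ratio $u_\beta/u_\alpha$ is smooth for this structure.

**The conformal factor.** Let $\{\rho_\beta\}$ be a smooth partition of unity on $M'$ subordinate to $\{U_\beta\}$, and put
$$u=\sum_\beta\rho_\beta u_\beta .$$
Then $u>0$ and $u\in W^{2,q}(M)$. On $U_\alpha$ we have $u^2g=(u/u_\alpha)^2g_\alpha$, and both factors are smooth in the chart $y_\alpha$. So $u^2g$ is a smooth metric on $M'$.

**The diffeomorphism.** The identity $M\to M'$ is a $C^1$ diffeomorphism. By (C), there is a $C^\infty$ diffeomorphism $\Phi:M\to M'$, and $\Phi^*(u^2g)$ is then a smooth metric on $M$. Viewed as a map $M\to M$, $\Phi$ is locally a smooth diffeomorphism followed by some $y_\alpha^{-1}$. It is therefore a $W^{3,q}$ diffeomorphism. ∎

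**Remark.** Compactness is not essential. With a locally finite cover, the same proof applies to a critical $W^{2,q}_{\rm loc}$ metric on any four-manifold, and gives $u\in W^{2,q}_{\rm loc}$.
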